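\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Sp}{\mathbb{S}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Improved Beckner's inequality by the maximum principle]
{A maximum principle proof of the improved Beckner's inequality
for axially symmetric functions on $\mathbb{S}^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gui, Hu and Xie proved that the fourth order mean field equation on $\Sp^4$ has no
nonconstant axially symmetric solution when the coefficient $\alpha$ of the Paneitz
operator lies in $[0.5169\ldots,1)$, and deduced an improved Beckner's inequality.
We give a short proof that covers the whole optimal range $\frac12\le\alpha<1$.
The equation leads to a pair of second order equations for the second derivative
of $e^{-u}$, and evaluating them at maximum points shows that this derivative
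vanishes. The classification uses only differential calculus in one variable.
\end{abstract}

\maketitle

{\bf Key words}: Beckner's inequality, Paneitz operator, mean field equation,
axial symmetry, maximum principle

\medskip
{\bf 2020 AMS subject classification}: 35B50, 35J30, 53C18

\section{Introduction}

This note concerns the equation of $Q$-curvature type
\begin{equation}\label{pde}
\alpha P_4u+6\left(1-\frac{e^{4u}}{\int_{\Sp^4}e^{4u}dw}\right)=0
\quad\text{on }\Sp^4,
\end{equation}
where $\alpha>0$, $P_4=\Delta^2-2\Delta$ is the Paneitz operator, and $dw$ is the
uniform probability measure. Its solutions are the critical points in
$H^2(\Sp^4)$ of
\[
J_\alpha(u)=\frac\alpha2\int_{\Sp^4}\left(|\Delta u|^2+2|\nabla u|^2\right)dw
+6\int_{\Sp^4}u\,dw-\frac32\ln\int_{\Sp^4}e^{4u}dw .
\]
Beckner's inequality \cite{Beckner} says that $J_1\ge0$. For smaller $\alpha$ one
restricts the functional to
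\[
\mathfrak L=\Big\{u\in H^2(\Sp^4):\int_{\Sp^4}e^{4u}\xi_j\,dw=0,\ j=1,\dots,5\Big\},
\]
where the following Aubin-type inequality is available
(\cite[Lemma 4.3]{BCY}, \cite[Lemma 4.6]{CY}):
\begin{equation}\label{aubin}
\inf_{\mathfrak L}J_\alpha>-\infty\quad\text{for every }\alpha>\tfrac12 .
\end{equation}
The question is whether this infimum is zero and, more strongly, whether
\eqref{pde} has only constant solutions for $\frac12\le\alpha<1$.

A function on $\Sp^4$ is called axially symmetric if it depends only on
$x=\xi_1\in[-1,1]$. For such functions \eqref{pde} takes the form
\begin{equation}\label{ode}
\alpha\left[(1-x^2)^2u'\right]'''+6-\frac{8e^{4u}}{\int_{-1}^1(1-x^2)e^{4u}}=0 .
\end{equation}
As in \cite{GHX}, a solution of \eqref{ode} means an axially symmetric solution
$u\in H^2(\Sp^4)$ of \eqref{pde}. We write $\mathfrak L_r$ for the set of axially
symmetric functions in $\mathfrak L$. On this set $\frac43J_\alpha$ equals
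\begin{align*}
I_\alpha(u)={}&\frac\alpha2\int_{-1}^1\left((1-x^2)^3(u'')^2+6(1-x^2)^2(u')^2\right)\\
&+6\int_{-1}^1(1-x^2)u-2\ln\left(\frac34\int_{-1}^1(1-x^2)e^{4u}\right).
\end{align*}

Our purpose is to give an elementary proof of the following result.

\begin{theorem}\label{main}
Let $\frac12\le\alpha<1$. Then every solution of \eqref{ode} is constant, and
\[
\inf_{u\in\mathfrak L_r}I_\alpha(u)=0 .
\]
\end{theorem}

For $\frac{473+\sqrt{209329}}{1800}\le\alpha<1$ this is the main theorem of Gui, Hu
and Xie \cite[Theorem 1.1]{GHX}. They also found nonconstant solutions for
$\frac15<\alpha<\frac12$, so the endpoint $\frac12$ is optimal. It was first reached
by Li, Wei and Ye \cite{LWY}. Both proofs, as well as the later one of Gui, Li, Wei
and Ye \cite{GLWY2}, expand $(1-x^2)u'$ in Gegenbauer polynomials and estimate the
coefficients, following the method developed on $\Sp^2$ in \cite{FFGG,GW}.

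The symmetry assumption has recently been removed, for the inequality in
\cite{GLWY1} and for the equation by Gui, Hu, Li, Wei, Xie and Ye \cite{GHLWXY}.
The latter paper treats all dimensions $N\ge3$ and contains the shortest earlier
proof of Theorem \ref{main} that we know. It bounds the maximum of the normalized
density from below by a spectral gap, and from above by combining the Green
representation, a family of double integral identities, an estimate of the second
moments and a recursion for all higher moments.

The proof below is confined to the setting of Theorem \ref{main}, and there it needs
much less. The classification involves no expansion, Green function, integral
estimate or induction. When $\alpha=1$, equation \eqref{ode} has the solutions
$u=-\ln(1-tx)$, $|t|<1$, for which $e^{-u}$ is affine. This suggests studying
$z=-(e^{-u})''$. We show that $z$ and a companion function $Z$ solve a system of two
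second order equations. Three pointwise bounds control its coefficients, and
unless $z\equiv0$ the maximum principle gives the contradiction
\[
6\max|z|<\max|Z|\le6\Big(\frac1\alpha-1\Big)\max|z| .
\]

Several ingredients come from earlier work. The function $G=(1-x^2)u'$ is the one
used in \cite{FFGG,GW,GHX}. The first of our three bounds is that of
\cite[Lemma 3.1]{GHX}, and we reprove it. The function $z$ represents the trace-free
Hessian of $e^{-u}$, whose use in rigidity problems goes back to Obata \cite{Obata}.
See V\'etois \cite{Vetois} for constant $Q$-curvature and \cite{DEJ,CGMZ} for
$\Sp^2$. In particular, Chen, Gui, Moradifam and Zhang \cite{CGMZ} treat a second
order mean field equation by differentiating the divergence identity for this
tensor, and they apply the maximum principle to a related auxiliary function.
Lemma \ref{identity} is a pointwise version of the integration by parts in
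\cite[Lemma 2.1]{GHX}, in the spirit of the divergence identity for $Q$-curvature
of Lin and Yuan \cite{LY}. To our knowledge, the system for $(z,Z)$ and the other
two bounds are new.

Section 2 contains the maximum principle and the identity on which the argument
rests. Theorem \ref{main} is proved in Section 3. In Section 4 we explain the
constants that appear and comment on the case of $\Sp^2$.

\section{Preliminaries and a Differential Identity}

Throughout the paper we write
\[
s=1-x^2,\qquad G=su',\qquad H=s^2u',\qquad \kappa=24\Big(\frac1\alpha-1\Big).
\]
The hypothesis $\frac12\le\alpha<1$ means that $0<\kappa\le24$.

On axially symmetric functions $dw=\frac34s\,dx$ and $\Delta u=su''-4xu'=H'/s$. Since
$(sf)''=\Delta f-2f$, we have $P_4u=(s\Delta u)''=H'''$, which gives \eqref{ode}.
After adding a constant to $u$ so that $\int_{\Sp^4}e^{4u}dw=1$, the equation reads
\begin{equation}\label{eq}
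\alpha H'''+6=6e^{4u}.
\end{equation}

Solutions belong to $C^\infty[-1,1]$. Indeed, $u\in H^2(\Sp^4)$ implies
$e^{4u}\in L^p$ for all $p<\infty$, so $u$ is smooth on $\Sp^4$ by elliptic
regularity. Along a great circle through the poles, $u$ is then a smooth even
function of $r=\pm\sqrt{s}$ near each pole, and hence a smooth function of
$r^2=1-x^2$ \cite{Whitney}. In particular $G(\pm1)=0$.

Because $s$ vanishes at $\pm1$, the maximum principle requires no boundary condition.

\begin{lemma}\label{mp}
Suppose that $f\in C^2[-1,1]$ satisfies
\[
-sf''+bf'+cf=h\quad\text{on }[-1,1],\qquad\text{where } b(-1)\le0\le b(1).
\]
Then $cf\le h$ at every point where $f$ attains its maximum, and $c|f|\le|h|$ at
every point where $|f|$ attains its maximum.
\end{lemma}

\begin{proof}
At an interior maximum of $f$ we have $f'=0$ and $f''\le0$. At a maximum located at
$\pm1$ we have $s=0$ and $\pm f'\ge0$. In both cases $-sf''+bf'\ge0$. For the second
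assertion apply the first to $f$ or $-f$.
\end{proof}

We now introduce the two basic quantities
\begin{equation}\label{def}
\sigma=u''-(u')^2,\qquad
\chi=-s\sigma''+(8x+2G)\sigma'+(16-4su'')\sigma .
\end{equation}

\begin{lemma}\label{identity}
Every $u\in C^\infty[-1,1]$ satisfies
\begin{equation}\label{div}
s^2H''''-4HH'''-24H=-(s^3\chi)' .
\end{equation}
If $u$ solves \eqref{eq}, then
\begin{equation}\label{key}
6x\chi-s\chi'=\kappa u' .
\end{equation}
\end{lemma}

\begin{proof}
Put $a=s^2$ and $y=u'$, so that $H=ay$. Since $a''''=24$, the left side of
\eqref{div} is the derivative of $A+B$, where
\[
A=aH'''-a'H''+a''H'-a'''H,\qquad B=2(H')^2-4HH''.
\]
The product rule gives
\begin{align*}
A&=a^2y'''+2aa'y''+\big(4aa''-2(a')^2\big)y',\\
B&=a^2\big(2(y')^2-4yy''\big)-4aa'yy'-\big(4aa''-2(a')^2\big)y^2 .
\end{align*}
Here $2aa'=-8xs^3$ and $4aa''-2(a')^2=-16s^3$. From $\sigma=y'-y^2$ we also get
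\[
\sigma'=y''-2yy',\qquad \sigma''-2y\sigma'+4y'\sigma=y'''+2(y')^2-4yy''.
\]
Therefore
\[
A+B=s^4(\sigma''-2y\sigma'+4y'\sigma)-8xs^3\sigma'-16s^3\sigma=-s^3\chi ,
\]
which proves \eqref{div}.

If $u$ solves \eqref{eq}, then $\alpha H''''=4u'(\alpha H'''+6)$, so the left side
of \eqref{div} equals $\kappa s^2u'$. The right side equals $s^2(6x\chi-s\chi')$,
and \eqref{key} follows.
\end{proof}

\section{Proof of Theorem \ref{main}}

We use the pair $(\sigma,\chi)$ twice. Multiplied by $s$, it yields a priori bounds.
Multiplied by $e^{-u}$, it yields the classification.

\begin{lemma}\label{bounds}
Let $\frac12\le\alpha<1$ and let $u$ solve \eqref{eq}. Set $\varphi=s\sigma$ and
$\Phi=s\chi$. Then
\[
G'<2,\qquad \Phi<12,\qquad \varphi<2\qquad\text{on }[-1,1].
\]
\end{lemma}

\begin{proof}
Since $H=sG$, equation \eqref{eq} can be written as
\[
-s(G')''+6x(G')'+6G'=\frac6\alpha\left(1-e^{4u}\right)<12 ,
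\]
and Lemma \ref{mp} gives $G'<2$.

Multiplying \eqref{key} by $s$ gives $4x\Phi-s\Phi'=\kappa G$. After one
differentiation,
\[
-s\Phi''+6x\Phi'+4\Phi=\kappa G'<48 ,
\]
and Lemma \ref{mp} gives $\Phi<12$.

Finally, suppose that $\max\varphi\ge2$. As $\varphi(\pm1)=0$, the maximum is
attained at an interior point. There
\[
\varphi'=s\sigma'-2x\sigma=0,\qquad \varphi''=s\sigma''-4x\sigma'-2\sigma\le0 .
\]
Inserting these relations in \eqref{def}, we find at that point
\begin{align*}
\Phi&\ge(4x+2G)s\sigma'+(14-4su'')\varphi
=\Big(14-4su''+4xu'+\frac{8x^2}{s}\Big)\varphi\\
&=\Big(14-6G'+2\varphi+\frac{2(G-2x)^2}{s}\Big)\varphi .
\end{align*}
The last equality follows from $G'=su''-2xu'$ and $\varphi=su''-s(u')^2$. Since
$G'<2$ and $\varphi\ge2$, we obtain $\Phi>(14-12+4)\cdot2=12$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{The classification.} Let $u$ solve \eqref{eq}, and put
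\[
z=e^{-u}\sigma=(e^{-u}u')',\qquad Z=e^{-u}\chi .
\]
We have $e^{-u}\sigma'=z'+u'z$ and $e^{-u}\sigma''=z''+2u'z'+(u''+(u')^2)z$, so
\eqref{def} becomes
\[
Z=-sz''+8xz'+\big(16-5su''+s(u')^2+8xu'\big)z ,
\]
that is,
\begin{equation}\label{sys1}
-sz''+8xz'+(16-4G'-\varphi)z=Z .
\end{equation}
Multiplying \eqref{key} by $e^{-u}$ gives $(6x-G)Z-sZ'=\kappa e^{-u}u'$. After one
differentiation,
\begin{equation}\label{sys2}
-sZ''+(8x-G)Z'+(6-G')Z=\kappa z .
\end{equation}
By Lemma \ref{bounds}, $16-4G'-\varphi>6$ and $6-G'>4$. If $z\not\equiv0$, then
Lemma \ref{mp}, applied to \eqref{sys1} and to \eqref{sys2}, yields
\[
24\max|z|<4\max|Z|\le\kappa\max|z| ,
\]
which contradicts $\kappa\le24$. Hence $\sigma\equiv0$, and so $\chi\equiv0$ by
\eqref{def}. Since $\kappa\neq0$, \eqref{key} shows that $u'\equiv0$.

\medskip
\emph{The inequality.} This follows by the usual variational argument, which we
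include for completeness. Let $\frac12<\alpha<1$. Applying \eqref{aubin} with a
parameter in $(\frac12,\alpha)$, we see that a minimizing sequence $u_k$ for
$J_\alpha$ in $\mathfrak L_r$, normalized to have mean zero, is bounded in
$H^2(\Sp^4)$. By Beckner's inequality for $2u_k$, the functions $e^{4u_k}$ are
bounded in $L^2$. Along a subsequence, $u_k\to u$ weakly in $H^2$ and almost
everywhere, and therefore $e^{4u_k}\to e^{4u}$ in $L^1$. Thus $u\in\mathfrak L_r$
is a minimizer. Add a constant so that $\int_{\Sp^4}e^{4u}dw=1$. Then
$\alpha P_4u+6=(6+\lambda\xi_1)e^{4u}$ on $\Sp^4$ for some Lagrange multiplier
$\lambda$. As in Section 2, $u\in C^\infty[-1,1]$ and
\begin{equation}\label{EL}
\alpha H'''+6=(6+\lambda x)e^{4u}.
\end{equation}

We check that $\lambda=0$ by the Kazdan--Warner argument. Multiply \eqref{EL} by
$xs$ and integrate by parts three times. Since $H=H'=0$ at $\pm1$ and
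$\int_{-1}^1xse^{4u}=0$, we get
\[
6\alpha\int_{-1}^1H=\lambda\int_{-1}^1x^2se^{4u}.
\]
Differentiating \eqref{EL} gives $\alpha H''''-4u'(\alpha H'''+6)=\lambda e^{4u}$.
Multiply this by $s^2$, integrate, and use \eqref{div} to get
\[
-24(1-\alpha)\int_{-1}^1H=\lambda\int_{-1}^1s^2e^{4u}.
\]
If $\lambda\ne0$, these two identities assign opposite signs to $\int_{-1}^1H$.
So $\lambda=0$, and $u$ solves \eqref{eq}. By the first part $u$ is constant, whence
$\inf_{\mathfrak L_r}I_\alpha=I_\alpha(0)=0$.

For fixed $u\in\mathfrak L_r$ we may now let $\alpha\downarrow\frac12$ in
$I_\alpha(u)\ge0$. This gives $I_{1/2}(u)\ge0=I_{1/2}(0)$ and completes the proof.
\end{proof}

\section{Discussion}

The constants in Section 3 all come from one singular profile. Take $\alpha=\frac12$
and $u=-\ln(1-x^2)$. This function solves $\alpha H'''+6=0$ in $(-1,1)$ and
corresponds to two equal point masses at the poles. For it,
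\[
G'\equiv2,\qquad \varphi\equiv z\equiv2,\qquad \Phi\equiv Z\equiv12 .
\]
Thus the three bounds of Lemma \ref{bounds} and the final comparison between $z$
and $Z$ all become equalities. This explains why the argument reaches exactly
$\alpha=\frac12$.

On $\Sp^2$ the same idea needs only one equation. The axially symmetric mean field
equation there is $\alpha G'=1-e^{2u}$. It gives $G'<\frac1\alpha$ and
$G''=2u'(G'-\frac1\alpha)$, and the latter can be rewritten as
$4x\sigma-s\sigma'=2(\frac1\alpha-1)u'$. Multiplying by $e^{-u}$ and
differentiating, we obtain
\[
-sz''+(6x-G)z'+\Big(6-\frac2\alpha-G'\Big)z=0 .
\]
For $\frac12\le\alpha<1$ the coefficient of $z$ is positive, so Lemma \ref{mp} gives
$z\equiv0$ and then $u'\equiv0$. This recovers the uniqueness theorem of Gui and Wei
\cite{GW}, obtained independently by Lin \cite{Lin}.

\end{document}
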